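\documentclass[11pt,a4paper,reqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}

\title{A graph energy conjecture through\\ a vertex of least energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fajtlowicz conjectured that the energy $\E(G)$ and the independence number $\alpha(G)$ of a graph on $n$ vertices satisfy
\[
\tfrac12\E(G)\ge n-\alpha(G).
\]
Abiad, Coutinho, Juliano and Reijnders proved three relaxations of this inequality, involving the fractional chromatic number, Hoffman's ratio bound and Schrijver's theta number. Kumar and Pragada then proved the conjecture by averaging a deletion estimate over all vertices.

We give a half-page proof that looks at a single vertex. If $v$ has the least vertex energy in $G$, then
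\[
\tfrac12\E(G)\ge \deg(v)+\tfrac12\E(G-N[v]).
\]
The conjecture follows by induction, and with it all three relaxations. The only tools are the spectral theorem and the Cauchy--Schwarz inequality.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider a simple graph $G$ with $n$ vertices and $m$ edges, whose adjacency matrix $A$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Following Gutman \cite{Gutman}, its \emph{energy} is
\[
\E(G)=\sum_{i=1}^n|\lambda_i|=2\sum_{\lambda_i>0}\lambda_i .
\]
The \emph{energy of a vertex} $u$ is the diagonal entry $|A|_{uu}$ of $|A|=(A^2)^{1/2}$, see \cite{AFJ}. We write $N[v]$ for the set consisting of $v$ and its neighbours.

The subject of this paper is the following inequality. It was conjectured by Fajtlowicz in the 1980s (see \cite{AH}) and proved by Kumar and Pragada in 2026.

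\begin{theorem}[\cite{KP}]\label{thm:alpha}
Every graph $G$ on $n$ vertices satisfies
\[
\tfrac12\E(G)\ge n-\alpha(G).
\]
\end{theorem}

An early result in this direction is Hoffman's bound $\frac12\E(G)\ge n-\chi(\overline G)$ \cite{Hoffman}. Abiad, Coutinho, Juliano and Reijnders \cite{ACJR} went further by means of semidefinite programming. Their bounds involve three parameters:
\begin{itemize}
\item the \emph{fractional chromatic number} $\chi_f(\overline G)$, the minimum of $\sum_C y_C$ over weights $y_C\ge0$ on the cliques of $G$ with $\sum_{C\ni u}y_C=1$ for every vertex $u$;
\item the \emph{ratio bound} $H(G)=-n\lambda_n/(\lambda_1-\lambda_n)$ of a regular graph with at least one edge;
\item \emph{Schrijver's theta number} $\vartheta^-(G)$, the maximum sum of the entries of a positive semidefinite, entrywise nonnegative matrix of trace $1$ that vanishes on the edges of $G$.
\end{itemize}

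\begin{theorem}\label{thm:three}
For a graph $G$ on $n\ge1$ vertices,
\begin{enumerate}
\item[\textup{(i)}] $\frac12\E(G)\ge n-\chi_f(\overline G)$;
\item[\textup{(ii)}] $\frac12\E(G)\ge n-H(G)$, if $G$ is regular and has an edge;
\item[\textup{(iii)}] $\frac12\E(G)\ge n-\vartheta^-(G)$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are \cite[Thms.~1.3 and 1.4]{ACJR}. Part (iii) is \cite[Thm.~1.6]{ACJR} for highly regular graphs, where the proof uses matrix algebras and Szegedy's theta number. For general graphs it is a consequence of Theorem~\ref{thm:alpha}, and Coutinho and Higino \cite[Thm.~4.3]{CH} derived it separately from an entropy splitting lemma.

Our aim is a simpler proof of Theorems~\ref{thm:alpha} and~\ref{thm:three}. Both follow in a few lines from our main result.

\begin{theorem}\label{thm:deletion}
If $v$ is a vertex of least energy in a graph $G$, then
\[
\tfrac12\E(G)\ge\deg(v)+\tfrac12\E(G-N[v]).
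\]
\end{theorem}

The closest earlier result is the inequality on which the proof in \cite{KP} rests,
\begin{equation}\label{eq:KP}
4m+\sum_{v}\E(G-N[v])\le n\,\E(G).
\end{equation}
Kumar and Pragada bound each term by the trace of a Schur complement. They add up these $n$ traces, regroup the resulting double sum by edges, and prove an inequality that couples the two ends of each edge. Finally, they sum the induction hypothesis over all vertices. The later extension to signed graphs \cite{SDD} and the analysis of equality \cite{Mojallal} follow the same route.

We take three ideas from \cite{KP}: the induction on $G-N[v]$, the Schur complement, and the use of the $2\times2$ minors on an edge. What is new, to our knowledge, is the choice of $v$, together with an exact distribution of $\frac12\E(G)$ among the vertices in which \emph{each} neighbour of $v$ receives at least $1$. The averaging, the double counting and the coupled edge inequality are then no longer needed. No result of \cite{ACJR} or \cite{KP} is assumed below.

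One further bound of \cite{ACJR} is of a different kind, since it can exceed $n$. It is stated there for regular graphs \cite[Thm.~1.5]{ACJR}. For completeness we include a short proof, which does not need regularity.

\begin{theorem}\label{thm:spectral}
If $G$ is neither complete nor edgeless, then
\[
\tfrac12\E(G)\ge\frac{2m-\lambda_1(\lambda_1-\lambda_2)}{\lambda_2-\lambda_n}.
\]
\end{theorem}

Section~\ref{sec:prelim} fixes notation and recalls the linear algebra we need. Section~\ref{sec:main} proves Theorems~\ref{thm:deletion} and~\ref{thm:alpha}, and Section~\ref{sec:relax} proves Theorems~\ref{thm:three} and~\ref{thm:spectral}. Section~\ref{sec:remarks} records some by-products.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectral decomposition and a trace bound}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix an orthonormal basis $z_1,\dots,z_n$ with $Az_i=\lambda_iz_i$, and put
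\[
P=\sum_{\lambda_i>0}\lambda_iz_iz_i^T,\qquad Q=-\sum_{\lambda_i<0}\lambda_iz_iz_i^T .
\]
Then $P,Q\succcurlyeq0$, $P-Q=A$ and $PQ=0$. Since $A$ has zero diagonal, $P$ and $Q$ have the same diagonal. We write
\[
p_u=P_{uu}=Q_{uu},\qquad\text{so that}\qquad \sum_u p_u=\tr P=\tfrac12\E(G).
\]
As $|A|=P+Q$, the energy of the vertex $u$ is $2p_u$.

For $M\succcurlyeq0$, the Cauchy--Schwarz inequality gives $(z^TMe_v)^2\le M_{vv}\,z^TMz$ for every vector $z$. Hence
\begin{equation}\label{eq:CS}
|M_{uv}|\le\sqrt{M_{uu}M_{vv}},\qquad\text{and}\qquad
M-\frac{(Me_v)(Me_v)^T}{M_{vv}}\succcurlyeq0\ \text{ if }M_{vv}>0 .
\end{equation}

We also use the following standard bound, which is weak duality for the semidefinite programs in \cite{ACJR}.

\begin{lemma}\label{lem:trace}
If $Y\succcurlyeq0$ and $Y-A\succcurlyeq0$, then $\tr Y\ge\frac12\E(G)$.
\end{lemma}

\begin{proof}
We have $\tr Y=\sum_i z_i^TYz_i\ge\sum_i\max\{\lambda_i,0\}$.
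\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Least vertex energy and the independence number}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $W=V(G)\setminus N[v]$, and let $M[W]$ denote the principal submatrix of $M$ indexed by $W$. The graph with no vertices has energy and independence number $0$.

\begin{proof}[Proof of Theorem~\ref{thm:deletion}]
If $p_v=0$, then column $v$ of both $P$ and $Q$ is zero by \eqref{eq:CS}, so $v$ is isolated and the two sides are equal. Otherwise, give each vertex $u$ the share
\[
r_u=p_u-\frac{P_{uv}Q_{uv}}{p_v}.
\]
Then $r_v=0$. Since $\sum_uP_{uv}Q_{uv}=(PQ)_{vv}=0$, the shares add up to $\frac12\E(G)$. It therefore suffices to prove two claims.

\smallskip
\emph{Each neighbour $u$ of $v$ receives at least $1$.} Put $s=\sqrt{p_up_v}$. By \eqref{eq:CS} and $P_{uv}-Q_{uv}=1$,
\[
0\le(s-P_{uv})(s+Q_{uv})=s^2-s-P_{uv}Q_{uv}=p_vr_u-s .
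\]
Thus $r_u\ge\sqrt{p_u/p_v}$, and this is at least $1$ by the choice of $v$.

\smallskip
\emph{The set $W$ receives at least $\frac12\E(G[W])$.} For $u\in W$ we have $P_{uv}=Q_{uv}$; call this number $x_u$. By \eqref{eq:CS}, both
\[
Y=P[W]-\frac{xx^T}{p_v}\qquad\text{and}\qquad Y-A[W]=Q[W]-\frac{xx^T}{p_v}
\]
are positive semidefinite. As $Y_{uu}=r_u$, Lemma~\ref{lem:trace} applied to $G[W]$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
We use induction on $n$, the case $n=0$ being trivial. Let $v$ have least energy. The graph $G-N[v]$ has $n-1-\deg(v)$ vertices, and its independence number is at most $\alpha(G)-1$ because $v$ extends each of its independent sets. Theorem~\ref{thm:deletion} and the induction hypothesis give
\[
\tfrac12\E(G)\ge\deg(v)+\bigl(n-1-\deg(v)\bigr)-\bigl(\alpha(G)-1\bigr)=n-\alpha(G).\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
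\section{Relaxations of the independence number and eigenvalue bounds}\label{sec:relax}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To obtain Theorem~\ref{thm:three}, we only need the classical fact that each of its three parameters is at least $\alpha(G)$. We recall the arguments.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $S$ be a maximum independent set, with indicator vector $e_S$.

(i) A clique meets $S$ at most once, so any feasible weights satisfy $|S|=\sum_Cy_C|C\cap S|\le\sum_Cy_C$. Hence $\alpha(G)\le\chi_f(\overline G)$.

(ii) Let $J$ be the all-ones matrix. By regularity, $A-\lambda_nI-\frac{\lambda_1-\lambda_n}{n}J$ annihilates the all-ones vector and agrees with $A-\lambda_nI$ on its orthogonal complement, so it is positive semidefinite. Evaluating it at $e_S$ gives $-\lambda_n|S|\ge\frac{\lambda_1-\lambda_n}{n}|S|^2$, that is, $\alpha(G)\le H(G)$.

(iii) The matrix $e_Se_S^T/|S|$ is feasible for $\vartheta^-(G)$, and its entries sum to $|S|$. Hence $\alpha(G)\le\vartheta^-(G)$.

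In each case Theorem~\ref{thm:alpha} completes the proof.
\end{proof}

For part (i) alone, even the induction can be skipped. For a nonempty clique $C$, Lemma~\ref{lem:trace} applied to $G[C]$ with $Y=P[C]$ gives $\sum_{u\in C}p_u\ge|C|-1$. Summing with optimal weights $y_C$ gives $\frac12\E(G)\ge n-\chi_f(\overline G)$. This is the dual form of the argument in \cite{ACJR}.

The remaining bound comes from the observation that
\begin{equation}\label{eq:weights}
\tfrac12\E(G)=\max\Bigl\{\sum_it_i\lambda_i:\ 0\le t_i\le1\Bigr\}.
\end{equation}
Putting $t_i=z_i^TXz_i$ identifies \eqref{eq:weights} with the formula $\frac12\E(G)=\max\{\tr(AX):I\succcurlyeq X\succcurlyeq0\}$ of \cite[Thm.~1.2]{ACJR}. For regular graphs, the $t_i$ chosen below are the eigenvalues of the feasible matrix constructed in that paper.

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
If $\lambda_2=\lambda_n$, then $A-\lambda_nI$ is symmetric, has rank at most one and has constant diagonal. All its entries then have the same absolute value, so $G$ is complete or edgeless. Thus $\lambda_2>\lambda_n$.

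In \eqref{eq:weights} take $t_1=1$ and $t_i=(\lambda_i-\lambda_n)/(\lambda_2-\lambda_n)$ for $i\ge2$. Since $\sum_i\lambda_i=0$ and $\sum_i\lambda_i^2=2m$,
\[
\tfrac12\E(G)\ge\lambda_1+\frac{2m-\lambda_1^2+\lambda_1\lambda_n}{\lambda_2-\lambda_n}
=\frac{2m-\lambda_1(\lambda_1-\lambda_2)}{\lambda_2-\lambda_n}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{sec:remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The proof in Section~\ref{sec:main} is a greedy rule: select a vertex of least energy, delete its closed neighbourhood, recompute the vertex energies, and repeat. The selected vertices form an independent set of size at least $n-\frac12\E(G)$. We close with three comments.

\begin{itemize}
\item The choice of $v$ was used only to get $p_u/p_v\ge1$. For an arbitrary vertex $v$, the same proof gives
\[
\tfrac12\E(G)-\tfrac12\E(G-N[v])\ge\sum_{u\sim v}\sqrt{p_u/p_v}.
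\]
Summing over $v$ and using $t+1/t\ge2$ on each edge recovers \eqref{eq:KP}.

\item Theorem~\ref{thm:deletion} does not hold for every vertex. It fails at the centre of the star $K_{1,d}$ for $d\ge2$, since $\frac12\E(K_{1,d})=\sqrt d<d$.

\item The proof also applies to signed graphs. On an edge with $A_{uv}=-1$, use $(s+P_{uv})(s-Q_{uv})\ge0$, whose left side again equals $p_vr_u-s$. Nothing else changes, so we also obtain the inequality of Samanta, Deepshikha and Das \cite{SDD}, which extends Theorem~\ref{thm:alpha} to signed graphs.
\end{itemize}

\end{document}
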